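\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\inv}{^{-1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{refTheorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\begin{document}

\title{Local uniqueness of complexity one spaces by surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Karshon and Tolman that a
complexity one Hamiltonian torus action with a proper moment map is
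determined, near any moment fiber, by its genus, its isotropy data, and
its Duistermaat-Heckman measure. We work with one fiber, singular or not,
and attach to it an area and a degree. An explicit surgery shifts these
two invariants and adds the corresponding affine function to the
Duistermaat-Heckman density; hence the measure determines them.
The uniqueness theorem for centered spaces follows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $T$ be a torus with Lie algebra $\ft$, acting on a symplectic
manifold $(M,\omega)$. A moment map is an invariant map
$\Phi\colon M\to\ft^*$ such that
\begin{equation}\label{moment}
 \iota(\xi_M)\omega=-d\langle\Phi,\xi\rangle
 \qquad\text{for all }\xi\in\ft .
\end{equation}
For an effective action, $\frac12\dim M-\dim T$ is called the
\textbf{complexity}. Compact manifolds of complexity zero were classified
by Delzant \cite{De}. In complexity one, the compact examples of dimension
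two and four were classified by Moser \cite{Mo} and Karshon \cite{K}.
Karshon and Tolman treated all dimensions: first locally \cite{KT1}, and
then globally, when all non-empty symplectic quotients are surfaces
\cite{KT2,KT3}. This paper gives a simpler proof of the local theorem.
We use their terminology.

\begin{Definition}
A \textbf{complexity one space} $(M,\omega,\Phi,U)$ consists of a
connected symplectic manifold of dimension $2\dim T+2$, an effective
$T$-action, and a moment map that is proper as a map to a convex open set
$U\subseteq\ft^*$. An \textbf{isomorphism}, between such spaces or between
invariant open subsets of them, is an equivariant symplectomorphism that
intertwines the moment maps. Two spaces are isomorphic \textbf{over}
$V\subseteq U$ if the preimages of $V$ are isomorphic.
\end{Definition}

Three invariants enter the theorem. The
\textbf{Duistermaat-Heckman measure} $\mu_M$ is the image under $\Phi$ of
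the measure $\omega^n/n!$, where $2n=\dim M$.

For $\alpha\in U$, the quotient $\Phi\inv(\alpha)/T$ is empty, a point, or
a closed connected oriented surface (Proposition~\ref{fiber}). In the last
case, the \textbf{genus} over $\alpha$ is the genus of this surface.
It does not depend on $\alpha$ \cite{KT1}, but we will not use this, and
in the first two cases we need no hypothesis on the genus.

The \textbf{isotropy representation} of an orbit is the symplectic
representation of its stabilizer on the tangent space to $M$, up to
isomorphism. An orbit is \textbf{exceptional} if all other orbits
sufficiently close to it in its moment fiber have strictly smaller
stabilizers. The \textbf{isotropy data} over $\alpha$ records, with
multiplicity, the isotropy representations of the exceptional orbits in
$\Phi\inv(\alpha)$.

\begin{Theorem}[Local Uniqueness \cite{KT1}]\label{local}
Let $\alpha\in U$. Two complexity one spaces $(M,\omega,\Phi,U)$ and
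$(M',\omega',\Phi',U)$ with equal Duistermaat-Heckman measures, and with
equal genus and isotropy data over $\alpha$, are isomorphic over some
neighborhood of $\alpha$.
\end{Theorem}

The introduction of \cite{KT1} observes that, when $T$ acts freely on the
fiber, this follows quickly from the coisotropic embedding theorem and the
Duistermaat-Heckman theorem \cite{DH}. For singular fibers, Sections 3--11
of \cite{KT1} take a different route. They analyze the topological and
smooth structures of the whole quotient $M/T$, flatten it into a product,
construct a diffeomorphism of quotients, lift it by means of theorems of
Schwarz \cite{Sch} and Haefliger and Salem \cite{HS}, and make it
symplectic by means of basic cohomology. The later work known to us either
builds on this approach \cite{KT2,KT3,L} or adapts it to other groups
\cite{C}.

We show that the argument for free actions can be made to work at every
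fiber. Here is the outline.

\begin{quotation}
Near its finitely many exceptional orbits, the fiber is described by the
local normal form. Elsewhere it is a submanifold of constant rank, which,
together with its normal bundle, is encoded by a principal $T$-bundle over
a punctured surface. Filling in the punctures, we obtain an area and a
degree. If these also agree for $M$ and $M'$, one application of the
constant rank embedding theorem gives the isomorphism.

If the areas differ by $a$ and the degrees by $c$, we correct both by a
surgery on $M$ along a single non-exceptional orbit. The resulting space
is locally isomorphic to $M'$. But the surgery adds a positive multiple of
$a+\langle\,\cdot\,,c\rangle$ to the density of $\mu_M$.
So $a=0$ and $c=0$.
\end{quotation}

Thus we never study the structure of $M/T$ or of the neighboring
symplectic quotients. We use none of the lemmas of \cite{KT1}, and none of
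the theorems of \cite{DH,HS,Sch}.

We also recover the version of the theorem for larger subsets of $\ft^*$.
An \textbf{orbit type stratum} is a connected component of the set of
points with a given stabilizer. A space is \textbf{centered} about
$\alpha\in U$ if the moment image of each such stratum has $\alpha$ in its
closure.

\begin{Theorem}[Centered Uniqueness \cite{KT1}]\label{centered}
If the two spaces in Theorem~\ref{local} are centered about $\alpha$,
then they are isomorphic over all of $U$.
\end{Theorem}

Several ingredients are not new. Lemma~\ref{model} is the part of the
analysis of local models in \cite[\S\S4--6]{KT1} that concerns one fiber.
Lemma~\ref{embedding} is a relative form of Marle's constant rank
embedding theorem \cite{M1} (for group actions see \cite{BL} and
\cite[Appendix A]{K}), proved by the usual method of Moser and Weinstein
\cite{Mo,W}. Our surgery is modeled on the classical regluing that changes
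the Euler number of a Seifert fibration. The freedom to change the
Duistermaat-Heckman density by an integral affine function is known from
the existence theorems of \cite{KT3}, where spaces are also built by
gluing; our contribution is to use this freedom to prove uniqueness.
Finally, the use of the Euler vector field and of Moser's method for
Theorem~\ref{centered} comes from \cite[\S\S3,\,12]{KT1}.

\section{Background}

This section lists the known results on which the proof rests.

Fix an inner product on $\ft$, so that $\ft^*=\fh^*\oplus\fh^0$ for every
subspace $\fh\subseteq\ft$ with annihilator $\fh^0$. Let a closed subgroup
$H\subseteq T$ act on $\C^m$ through an embedding into $(S^1)^m$, with
weights $\eta_j\in\fh^*$. The associated \textbf{model} is the symplectic
quotient of $T^*T\times\C^m$ by $H$, namely,
$$ Y=T\times_H\C^m\times\fh^0,\qquad
 \Phi_Y([t,z,\nu])=\tfrac12\sum_j|z_j|^2\eta_j+\nu .$$
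We call $\{[t,0,0]\}$ its \textbf{central orbit}. Note that $(S^1)^m$ acts
symplectically on $Y$ through the coordinate $z$, and that the dilation
$[t,z,\nu]\mapsto[t,rz,r^2\nu]$ multiplies both the symplectic form and
the moment map by $r^2$.

\begin{refTheorem}[Local normal form \cite{GS2,M2}]\label{lnf}
Let $T$ act effectively, with moment map $\Phi$, on a connected symplectic
manifold of dimension $2\dim T+2$. Let $\cO$ be an orbit with stabilizer
$H$. There is a model $Y=T\times_H\C^{h+1}\times\fh^0$, with $h=\dim H$,
and an equivariant symplectomorphism from a neighborhood of $\cO$ onto an
open subset of $Y$, which takes $\cO$ to the central orbit and $\Phi$ to
$\Phi(\cO)+\Phi_Y$. The isotropy representation of $\cO$ determines $Y$,
up to a permutation of the coordinates.
\end{refTheorem}

\begin{refTheorem}[\cite{At,GS1,LMTW,BK}]\label{convexity}
The moment map of a complexity one space has convex image and connected
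fibers, and is open as a map to its image.
\end{refTheorem}

By properness, $\Phi(M)$ is closed in $U$, so it is the support of
$\mu_M$. Also, every neighborhood of $\Phi\inv(\alpha)$ contains the
preimage of a neighborhood of $\alpha$. Hence, to prove
Theorem~\ref{local}, it is enough to find an isomorphism between
neighborhoods of the two fibers. Properness and Theorem~\ref{convexity}
imply that preimages of convex open sets are connected.

We need two facts about closed connected oriented surfaces. First, if two
of them have the same genus, then any orientation preserving germs of
diffeomorphisms, taking finitely many distinct points of one to distinct
points of the other, extend to a diffeomorphism
\cite[Chapters 8 and 9]{Hi}. Second, principal $T$-bundles over such a
surface are classified by their \textbf{degree} (Chern class), which lies
in the lattice $\ell=\ker(\exp\colon\ft\to T)$. Suppose that we cut out
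the part of a bundle that lies over a disc with angular coordinate
$\theta\in\R/\Z$, and glue it back by the map
\begin{equation}\label{clutch}
 (\theta,t)\mapsto(\theta,\exp(-\theta c)\,t),\qquad c\in\ell,
\end{equation}
from the outside to the inside. Then the degree increases by $c$. This
fixes our sign convention.

\section{The moment fiber}\label{sec:fiber}

In this section we associate to a moment fiber a surface with an area form
and a principal bundle over this surface. From now on we translate $\ft^*$
so that $\alpha=0$, and we write $Z=\Phi\inv(0)$. We call $Z$
\textbf{tall} if it contains more than one orbit.

A \textbf{toric model} is a model $X=T\times_K\C^k\times\fk^0$ in which
$K$ acts through an isomorphism with $(S^1)^k$. Its weights $\eta_i$ form
a basis of the weight lattice of $K$. Therefore $\Phi_X$ is proper, its
zero fiber is the central orbit, and its image is the cone
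$$ C_X=\fk^0+\sum_i\R_{\geq0}\,\eta_i ,$$
which has non-empty interior. The cone determines the model: the group $K$
is connected, $\fk^0$ is the largest subspace in $C_X$, and the $\eta_i$
are the primitive generators of the edges of $C_X/\fk^0$. For balls $V$
about $0$, the sets $X_V=\Phi_X\inv(V)$ are connected and form a basis of
neighborhoods of the central orbit.

\begin{Proposition}\label{fiber}
Let $(M,\omega,\Phi,U)$ be a complexity one space with $Z$ tall.
\begin{enumerate}
\item
Only finitely many orbits in $Z$ are exceptional. Let $Z_0$ be their
complement in $Z$.
\item
Near $0$, the image $\Phi(M)$ coincides with the cone of a toric model
$X$. Every orbit in $Z_0$ has the model $\C\times X$.
\item
The quotient $\Sigma=Z/T$ can be made into a smooth closed connected
surface with an area form $\sigma$, such that $\sigma$ and $\omega$ have
the same pullback to the submanifold $Z_0$.
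\end{enumerate}
\end{Proposition}

Everything follows from one computation in a model.

\begin{Lemma}\label{model}
Let $Y=T\times_H\C^{h+1}\times\fh^0$ be a model with $\dim H=h$, central
orbit $\cO$, and zero fiber $Z_Y\neq\cO$.
\begin{enumerate}
\item
No orbit in $Z_Y\ssm\cO$ is exceptional.
\item
If $\cO$ is not exceptional, then $Y=\C\times X$ for a toric model $X$.
\item
There is a homeomorphism $Z_Y/T\to\C$ that takes $\cO$ to $0$ and is a
symplectomorphism elsewhere.
\end{enumerate}
\end{Lemma}

\begin{proof}
View $H$ as a subgroup of $(S^1)^{h+1}$. The weights span $\fh^*$, so the
linear relations among them form a line. A point $[t,z,\nu]$ lies in $Z_Y$
exactly if $\nu=0$ and $(|z_0|^2,\dots,|z_h|^2)$ lies on this line. Since
$Z_Y\neq\cO$, the line is spanned by a vector $b$ with non-negative
entries, and $\fh=b^\perp\subset\R^{h+1}$. So
$$ Z_Y=\{[t,rz,0]\mid t\in T,\ r\geq0,\ z\in L\},\qquad
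 L=\{z\mid |z_j|^2=b_j\text{ for all }j\}.$$
The set $L$ is an orbit of $(S^1)^{h+1}$. Its stabilizer $K$ is the
product of the coordinate circles for which $b_j=0$. This group is
connected and its Lie algebra lies in $b^\perp$, so $K\subseteq H$. Hence
every point of $Z_Y\ssm\cO$ has stabilizer $K$, and $Z_Y/T$ is the open
cone on the circle $L/H\cong(S^1)^{h+1}/H$. This gives (1). If $\cO$ is
not exceptional, then $H=K$ is a product of $h$ coordinate circles, which
gives (2).

By (1), (2), and Theorem~\ref{lnf}, every orbit in $Z_Y\ssm\cO$ has a
model of the form $\C\times X$. So the symplectic form induces an area
form on $(Z_Y\ssm\cO)/T=\R_{>0}\times L/H$. This form is invariant under
rotations of the circle and is homogeneous of degree two in $r$. Thus it
is a non-zero constant times $r\,dr\wedge d\theta$. Rescaling $r$, and
reversing $\theta$ if necessary, we obtain (3).
\end{proof}

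\begin{proof}[Proof of Proposition~\ref{fiber}]
Since $Z$ is connected and tall, none of its orbits is isolated, so
Lemma~\ref{model} applies to all their models. Its first part and the
compactness of $Z$ give (1).

By its second part, an orbit in $Z_0$ has a neighborhood $D\times X_V$,
where $D\subset\C$ is a disc and $X$ is a toric model. The moment image
$C_X\cap V$ of this neighborhood is open in $\Phi(M)$, by
Theorem~\ref{convexity}. So $C_X$ agrees with $\Phi(M)$ near $0$, and
therefore $X$ is the same for all such orbits. This gives (2).

The discs $D$ are symplectic charts on $\Sigma_0=Z_0/T$. For each
exceptional orbit, choose an identification of a neighborhood with an open
subset of its model. The third part of the lemma then provides a
compatible symplectic chart at the corresponding \textbf{marked point} of
$\Sigma$. This gives (3).
\end{proof}

Next we define the bundle. Every $p\in Z_0$ has stabilizer $K$, and there
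is a unique $K$-invariant splitting
\begin{equation}\label{split}
 T_pM=(T_pM)^K\oplus E_p .
\end{equation}
In the model $\C\times X$, the space $E_p$ is the factor $\C^k$. A
\textbf{frame} at $p$ is a $K$-equivariant linear symplectic isomorphism
$\C^k\to E_p$. Because the weights are linearly independent, the
equivariant linear symplectic automorphisms of $\C^k$ are exactly the
elements of $(S^1)^k\cong K$. Hence $T$ acts freely and transitively on
the frames along each orbit. So the frames form a principal $T$-bundle
$P_0\to\Sigma_0$, from which we recover
\begin{equation}\label{recover}
 Z_0=P_0/K\qquad\text{and}\qquad E=P_0\times_K\C^k .
\end{equation}
(If $0$ is in the interior of $\Phi(M)$, then $K$ is trivial and $P_0$ is
just $Z_0$.)

In the model of an exceptional orbit, the frames form a bundle over
$\C\ssm\{0\}$. It is trivial because $T$ is connected. For each model we
fix, once and for all, a trivialization of this bundle and a homeomorphism
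as in Lemma~\ref{model}. The trivializations extend $P_0$ across the
marked points to a principal $T$-bundle $P\to\Sigma$.

\begin{Definition}
The \textbf{area} of a tall fiber is $\int_\Sigma\sigma$. Its
\textbf{degree} is the degree of $P$.
\end{Definition}

We regard the identifications with models that were chosen at the
exceptional orbits as part of the data. We need not know how the degree
depends on them.

\section{Extending from the fiber}

In this section we show that these invariants determine a neighborhood of
the fiber. Primes denote the objects that are associated to $M'$.

\begin{Proposition}\label{extend}
Let $M$ and $M'$ be complexity one spaces whose fibers over $0$ are tall
and have the same toric model, isotropy data, genus, area, and degree.
Then $M$ and $M'$ are isomorphic over a neighborhood of $0$.
\end{Proposition}

We first assemble the isomorphism and then prove the two lemmas that it
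requires.

\begin{proof}
Pair off the exceptional orbits of $Z$ and $Z'$ according to their models.
The chosen identifications give an isomorphism $\psi$ from an invariant
neighborhood $W$ of the exceptional orbits of $Z$ onto a neighborhood of
those of $Z'$. By the construction of $P$ and $P'$, near the marked points
$\psi$ induces a bundle isomorphism that covers an area preserving map.
By Lemma~\ref{surface}, after we shrink $W$, this extends to an
isomorphism $F\colon P\to P'$ that covers an area preserving
diffeomorphism. By \eqref{recover}, $F$ induces an equivariant
diffeomorphism $f\colon Z_0\to Z_0'$. By Lemma~\ref{embedding}, after we
shrink $W$ again, $f$ extends to an isomorphism $g$ between neighborhoods
of $Z_0$ and $Z_0'$ that agrees with $\psi$ near every point of
$Z_0\cap W$.

Let $A\subset W$ be a compact invariant neighborhood in $Z$ of the
exceptional orbits, and let $B\subset Z_0$ be the closure of $Z\ssm A$.
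The map $\psi$ is defined near $A$, the map $g$ is defined near $B$, and
they agree near $A\cap B$. So they combine into a local isomorphism
defined near $Z$. It maps the compact set $Z$ bijectively onto $Z'$, so it
restricts to an isomorphism between neighborhoods of $Z$ and $Z'$.
\end{proof}

\begin{Lemma}\label{surface}
Let $P\to(\Sigma,\sigma)$ and $P'\to(\Sigma',\sigma')$ be principal
$T$-bundles of equal degree over closed connected surfaces of equal genus
and area. Suppose that, at finitely many distinct points $q_j\in\Sigma$,
we are given germs of bundle isomorphisms which cover area preserving maps
and send the $q_j$ to distinct points. Then these germs extend to an
isomorphism $P\to P'$ that covers an area preserving diffeomorphism.
\end{Lemma}

\begin{proof}
Extend the germs on the base to an orientation preserving diffeomorphism
$\varphi\colon\Sigma\to\Sigma'$. The form $\varphi^*\sigma'-\sigma$ has
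integral zero and has compact support in the connected surface
$\Sigma\ssm\{q_j\}$, so it has a compactly supported primitive there.
Moser's method then makes $\varphi$ area preserving without changing its
germs at the $q_j$. Since the degrees agree, $\varphi$ lifts to a bundle
isomorphism. Near $q_j$, the given germ is this lift times $\exp u_j$ for
some $\ft$-valued function $u_j$. Multiply the lift by $\exp u$, where
$u\colon\Sigma\to\ft$ has the germs $u_j$.
\end{proof}

\begin{Lemma}\label{embedding}
Let $\psi$, $W$, $F$, and $f$ be as in the proof of
Proposition~\ref{extend}. After shrinking $W$, there is an isomorphism
from a neighborhood of $Z_0$ onto a neighborhood of $Z_0'$ that extends
$f$ and agrees with $\psi$ near every point of $Z_0\cap W$.
\end{Lemma}

\begin{proof}
The model $\C\times X$ shows that, for $p\in Z_0$, the map $d\Phi_p$ has
image $\fk^0$ and kernel $T_pZ_0\oplus E_p$. So the projection to $E$ and
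the map $d\Phi$ identify the normal bundle of $Z_0$ with $E\oplus\fk^0$.
By \eqref{recover}, $F$ induces a symplectic bundle isomorphism $E\to E'$.
Together with the identity on $\fk^0$, this gives an equivariant
isomorphism of the normal bundles, which covers $f$ and is induced by
$d\psi$ over $Z_0\cap W$.

Shrink $W$ and choose invariant Riemannian metrics on $M$ and $M'$ for
which $\psi|_W$ is an isometry. The normal exponential maps turn our
isomorphism of normal bundles into an equivariant diffeomorphism $G$
between tubular neighborhoods of $Z_0$ and $Z_0'$. It extends $f$ and
agrees with $\psi$ near every point of $Z_0\cap W$. At each $p\in Z_0$,
the map $dG_p$ respects the splittings \eqref{split}, is symplectic on
$E_p$, and satisfies $d\Phi'\circ dG_p=d\Phi_p$.

Let $\omega_t=(1-t)\omega+tG^*\omega'$ for $0\leq t\leq1$. At $p\in Z_0$,
the form $\omega_t$ agrees with $\omega$ on $E_p$. It also agrees with
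$\omega$ on $T_pZ_0$, because $f$ covers an area preserving map. Moreover,
\begin{equation}\label{same}
 \iota(\xi_M)\omega_t=-d\langle\Phi,\xi\rangle=\iota(\xi_M)\omega
 \qquad\text{at }p .
\end{equation}
We claim that $\omega_t$ is nondegenerate at $p$. Let $v$ be in its
kernel. By invariance, the splitting \eqref{split} is
$\omega_t$-orthogonal, so $v\in(T_pM)^K$. By \eqref{same}, $d\Phi_p(v)=0$,
so $v\in T_pZ_0$. Then $v$ is in the kernel of the pullback of $\sigma$ to
$Z_0$, so $v=\xi_M(p)$ for some $\xi$. Now \eqref{same} gives
$\iota(v)\omega=0$, so $v=0$.

The closed form $G^*\omega'-\omega$ pulls back to zero on $Z_0$. Hence the
radial homotopy operator of the tubular neighborhood gives an invariant
primitive $\beta$ for it. This primitive vanishes at the points of $Z_0$,
and vanishes identically near every point of $Z_0\cap W$. The same is true
of the invariant vector field $v_t$ defined near $Z_0$ by
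$\iota(v_t)\omega_t=-\beta$. So its flow $\varphi_t$ exists up to time one
on a neighborhood of $Z_0$, fixes $Z_0$, and is the identity near every
point of $Z_0\cap W$. Since
$\frac{d}{dt}\varphi_t^*\omega_t=\varphi_t^*(-d\beta+d\beta)=0$, the map
$g=G\circ\varphi_1$ is an equivariant symplectomorphism. Finally,
$g^*\Phi'-\Phi$ is locally constant and vanishes on $Z_0$, so it vanishes
near $Z_0$.
\end{proof}

\section{Changing the area and the degree}

In this section we alter the area and the degree by a surgery and read off
the effect on the Duistermaat-Heckman measure. Let $\mu_X$ denote the
Duistermaat-Heckman measure of a toric model $X$. Its support is $C_X$.

\begin{Proposition}\label{surgery}
Let $M$ be a complexity one space whose fiber over $0$ is tall, with toric
model $X$. Let $a\geq0$ and $c\in\ell$, and define
$\lambda\colon\ft^*\to\R$ by $\lambda(y)=a+\langle y,c\rangle$. Then there
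is a complexity one space $\widehat M$ over a ball $V$ about $0$ with the
following properties.
\begin{enumerate}
\item
Its fiber over $0$ is tall and has the same toric model, isotropy data,
and genus as that of $M$. The area is increased by $a$ and the degree by
$c$.
\item
On $V$ we have $\mu_{\widehat M}=\mu_M+\lambda\,\mu_X$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $w\in\C$ put $s=\pi|w|^2$ and $\theta=\frac{1}{2\pi}\arg w\in\R/\Z$,
so that the area form is $ds\wedge d\theta$. Choose an orbit in $Z_0$ and
identify a neighborhood of it with the subset $\{s<2\eps\}$ of
$\C\times X_V$, where $\eps>0$ and the ball $V$ is so small that
$\lambda>-\eps$ on $V$. We also write $\lambda$ for the function
$\lambda\circ\Phi_X$ on $\C\times X_V$. The formula
$$ \tau(s,\theta,x)=\bigl(s+\lambda,\ \theta,\ \exp(-\theta c)\cdot x\bigr)$$
defines an equivariant diffeomorphism from the collar $\{\eps<s<2\eps\}$
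onto the collar $\{\eps+\lambda<s<2\eps+\lambda\}$ that preserves
$\Phi_X$. It is symplectic, because, by \eqref{moment},
$$ \tau^*(ds\wedge d\theta)=ds\wedge d\theta+d\lambda\wedge d\theta
 \qquad\text{and}\qquad
 \tau^*\omega_X=\omega_X+d\theta\wedge d\lambda .$$
Remove $\{s\leq\eps\}$ from $\Phi\inv(V)$ and use $\tau$ to glue in the
subset $\{s<2\eps+\lambda\}$ of $\C\times X_V$. Call the result
$\widehat M$.

This space is the union of the two closed subsets
$\Phi\inv(V)\ssm\{s<\frac32\eps\}$ and $\{s\leq\frac32\eps+\lambda\}$,
each of which is Hausdorff and maps properly to $V$. So $\widehat M$ is a
manifold with a proper moment map to $V$. It is connected because
$\Phi\inv(V)$, the collar, and the new piece are connected. Thus it is a
complexity one space.

Nothing has changed near the exceptional orbits of $Z$, where we keep the
same identifications with models, and the new piece contains no
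exceptional orbits. In $\Sigma$, a disc of area $\eps$ has been replaced
by a disc of area $\eps+a$. The frame bundle of $\C\times X$ is
$\C\times T$, and on it $\tau$ induces the map
$(s,\theta,t)\mapsto(s+a,\theta,\exp(-\theta c)\,t)$. By \eqref{clutch},
the degree increases by $c$. This proves (1).

As a set, $\widehat M$ is obtained from $\Phi\inv(V)$ by replacing
$\{s\leq\eps\}$ with $\{s\leq\eps+\lambda\}$. By Fubini's theorem, these
contribute $\eps\,\mu_X$ and $(\eps+\lambda)\,\mu_X$, respectively, to the
Duistermaat-Heckman measure. This proves (2).
\end{proof}

\section{Proof of the Local Uniqueness Theorem}

\begin{proof}[Proof of Theorem~\ref{local}]
The two moment images are equal, since each is the support of
$\mu_M=\mu_{M'}$. If they do not contain $0$, then both spaces are empty
over a neighborhood of $0$.

Suppose that one of the fibers, say $Z$, is a single orbit. This orbit is
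exceptional, so some orbit in $Z'$ has the same model. That orbit is
isolated in the connected set $Z'$, so it is all of $Z'$. By
Theorem~\ref{lnf}, the two fibers have isomorphic neighborhoods.

It remains to treat the case that both fibers are tall. By
Proposition~\ref{fiber}, they have the same toric model $X$. Let $a$ be
the area of $Z'$ minus the area of $Z$, and let $c$ be the degree of $Z'$
minus the degree of $Z$. By symmetry we may assume that $a\geq0$. Form
$\widehat M$ as in Proposition~\ref{surgery}. By Proposition~\ref{extend},
$\widehat M$ and $M'$ are isomorphic over a neighborhood of $0$. On this
neighborhood,
$$ \mu_M+\lambda\,\mu_X=\mu_{\widehat M}=\mu_{M'}=\mu_M .$$
So the affine function $\lambda$ vanishes on $C_X$ near $0$. Because $C_X$
is a cone with non-empty interior, $a=0$ and $c=0$. Hence
Proposition~\ref{extend} applies to $M$ and $M'$ themselves.
\end{proof}

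\section{Proof of uniqueness for centered spaces}

In this section we spread the local isomorphism over all of $U$. Two short
lemmas are needed; they follow the proof.

\begin{proof}[Proof of Theorem~\ref{centered}]
By Theorem~\ref{local}, there is an isomorphism $g_0$ over a neighborhood
of $0$. By Lemma~\ref{euler}, there are invariant vector fields $R$ on $M$
and $R'$ on $M'$ with $d\Phi(R)=\Phi$ and $d\Phi'(R')=\Phi'$. Patching
$R'$ with $(g_0)_*R$ by an invariant cutoff function, we may assume that
$g_0$ takes $R$ to $R'$ over a ball $V$ about $0$. The flow $\varphi_u$ of
$R$ satisfies $\Phi\circ\varphi_u=e^u\Phi$. By properness, $\varphi_u(p)$
is defined as long as $e^u\Phi(p)$ stays in $U$, and in particular for all
$u\leq0$. The same holds for the flow $\varphi'_u$ of $R'$. Define
$$ g(p)=\varphi'_{-u}\bigl(g_0(\varphi_u(p))\bigr)
 \qquad\text{for any $u\leq0$ with $e^u\Phi(p)\in V$.}$$
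This does not depend on $u$, and exchanging the roles of the two spaces
gives an inverse. So $g\colon M\to M'$ is an equivariant diffeomorphism
with $g^*\Phi'=\Phi$, and $g=g_0$ over $V$.

The form $\Omega=g^*\omega'-\omega$ is closed and invariant, vanishes over
$V$, and satisfies $\iota(\xi_M)\Omega=0$ for all $\xi\in\ft$. Let
$$ \beta=\int_{-\infty}^0\varphi_u^*\bigl(\iota(R)\Omega\bigr)\,du .$$
On any compact set the integrand vanishes for all sufficiently negative
$u$. So $\beta$ is a smooth invariant one-form with $\iota(\xi_M)\beta=0$,
and $d\beta=\int_{-\infty}^0\frac{d}{du}\varphi_u^*\Omega\,du=\Omega$.

The forms $\omega$ and $g^*\omega'$ agree over $V$, so they define the
same orientation of the connected manifold $M$. By Lemma~\ref{volume},
$\omega_t=\omega+t\Omega$ is symplectic for $0\leq t\leq1$. Define an
invariant vector field $v_t$ by $\iota(v_t)\omega_t=-\beta$. Then
$$ \langle d\Phi(v_t),\xi\rangle=\omega_t(v_t,\xi_M)=-\beta(\xi_M)=0 ,$$
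so $v_t$ preserves the proper map $\Phi$ and its flow exists up to time
one. The time one map pulls $\omega_1=g^*\omega'$ back to $\omega$, and
composing it with $g$ gives the required isomorphism.
\end{proof}

\begin{Lemma}\label{euler}
A complexity one space that is centered about $0$ has an invariant vector
field $R$ with $d\Phi(R)=\Phi$.
\end{Lemma}

\begin{proof}
Using an invariant partition of unity, it is enough to construct $R$ near
the orbit of a point $p$. Let $H$ be the stabilizer of $p$. For
$\xi\in\fh$, the function $\langle\Phi,\xi\rangle$ is constant on the
orbit type stratum of $p$, by \eqref{moment}. The constant is zero because
the space is centered. Hence $\Phi(p)\in\fh^0$. In the model at $p$, take
the generator of the flow that multiplies $z$ by $e^{u/2}$ and
$\Phi(p)+\nu$ by $e^u$.
\end{proof}

\begin{Lemma}\label{volume}
Let $T$ act effectively on a connected manifold $M$ of dimension
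$2n=2\dim T+2$. Let $\omega_0$ and $\omega_1$ be invariant symplectic
forms with the same moment map $\Phi$, and let
$\omega_t=(1-t)\omega_0+t\omega_1$. Then
$\omega_t^n=(1-t)\omega_0^n+t\omega_1^n$.
\end{Lemma}

\begin{proof}
Let $\xi^1,\dots,\xi^{n-1}$ be a basis of $\ft$, and put
$\Phi_i=\langle\Phi,\xi^i\rangle$. By \eqref{moment} and the invariance of
$\Phi$,
$$ \iota(\xi^1_M)\cdots\iota(\xi^{n-1}_M)\,\omega_t^n
 =\pm\,n!\,d\Phi_1\wedge\dots\wedge d\Phi_{n-1}\wedge\omega_t ,$$
with a sign that depends only on $n$. The right side is affine in $t$.
On the dense set where $T$ acts freely, the vectors $\xi^i_M$ are linearly
independent, so contraction with them is injective on forms of top degree.
Hence $\omega_t^n$ is affine in $t$ on this set, and by continuity
everywhere.
\end{proof}

\end{document}
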